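\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Yf}{Y^{\rm free}}
\newcommand{\Yg}{Y^{\rm gl}}

\title{\boldmath Ramond superconformal blocks at arbitrary genus: large-$c$ limit and $c$-recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In the Neveu-Schwarz sector, $N=1$ superconformal blocks have a large-$c$ limit which is expressed through $\mathfrak{sl}(2)$ blocks. Blocks with Ramond states can diverge in this limit, and this has prevented a recursion in the central charge at higher genus. We find the power of $c$ that governs the divergence, and its coefficient, for any genus, channel, spin structure and number of punctures. The coefficient is a finite sum of explicit global series multiplied by dimension-independent free-field factors. For the $n$-point Ramond torus block it reduces to a Pfaffian and the $\mathfrak{sl}(2)$ necklace block. We then construct a kernel that cancels the divergence and obtain a $c$-recursion which determines all these blocks at finite $c$.}

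\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Correlation functions of a two-dimensional conformal field theory are assembled from three-point constants and conformal blocks \cite{BPZ}. A block is attached to a trivalent graph and is defined by a sum over descendants on every edge. This sum involves inverse Gram matrices of growing size, so in practice one uses recursion relations. The $c$-recursion \cite{Zam} reconstructs a block from its poles in the central charge and from its limit $c\to\infty$ at fixed dimensions. It was extended to all graphs in \cite{CCY}, where this limit was shown to be a global $\mathfrak{sl}(2)$ block times a factor independent of the dimensions.

Many global blocks have been found in closed form with the shadow formalism \cite{Rosenhaus,AM}. Belavin, Ramos Cabezas and Runov \cite{BRR} developed its $N=1$ version and expressed the one- and two-point $\mathfrak{osp}(1|2)$ torus blocks through $\mathfrak{sl}(2)$ blocks (for one point see also \cite{AB}). They treated the Neveu-Schwarz (NS) sector and left the Ramond (R) sector as an open problem. The $c$-recursion is also well understood in the NS sector \cite{HJS06,Belavin06,BG}.

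The R sector has no $\mathfrak{osp}(1|2)$ subalgebra, and the zero mode $G_0$ grows as $\sqrt c$. The large-$c$ behaviour of four-point blocks on the sphere was extracted from instanton sums by Poghosyan \cite{Pog}, and recursions are known for low-point blocks in genus zero and one \cite{HJS08,Suchanek,HJS12,CMRTZ}. The most general result so far is the numerical algorithm of Christian, Wang, Yin and Zhang \cite{CWYZ}, which reduces a block of any genus to Virasoro blocks by adding a free fermion. These authors point out that higher-genus Ramond blocks have no large-$c$ limit, and conclude that the $c$-recursion does not extend to them.

In this paper we solve both problems on an arbitrary graph. Our first result, eq.~\eqref{main1}, gives the large-$c$ asymptotics of every $N=1$ block. The power of $c$ is read off from the graph, and a Ramond dimension $\Delta$ enters the coefficient through an $\mathfrak{sl}(2)$ module of weight $\Delta+\frac3{16}$. On the torus this extends the formulas of \cite{BRR} to any number of points and all four spin structures. Our second result, eq.~\eqref{main2}, is a $c$-recursion for Ramond blocks of any genus. Its new ingredient is a kernel that combines the blocks with all signs of the $G_0$ eigenvalues into a function which is finite at $c=\infty$.

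We borrow three ideas. The contraction to free oscillators is that of \cite{CCY}, the subtraction of free-field generators goes back to \cite{GS}, and the coupling to the supercurrent in section~\ref{sec:vertex} is a linearized form of the Wilson line dressing of \cite{HU}. The Kac determinant and the product formulas for singular vectors are quoted from the literature. All statements about blocks hold coefficient by coefficient in the plumbing parameters, for generic dimensions.

Sections~\ref{sec:sl2} and \ref{sec:scft} fix the notation for global and superconformal blocks. In section~\ref{sec:limit} we expand modules and vertex operators at large $c$, and in section~\ref{sec:graph} we assemble them into blocks. Section~\ref{sec:torus} treats the torus, section~\ref{sec:rec} derives the recursion, and section~\ref{sec:concl} concludes. The appendices contain the residue coefficients and low-level checks.

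\section{$\mathfrak{sl}(2)$ blocks}\label{sec:sl2}

Let $U_\delta$ be the $\mathfrak{sl}(2)$ Verma module, in which $L_{-1}^n|\delta\rangle$ has norm $n!(2\delta)_n$. Let $V_h(z)$ be the primary vertex operator between two such modules, with $\langle\delta_1|V_h(1)|\delta_3\rangle=1$. Expanding the three-point function gives
\be\label{tau}
\begin{aligned}
\tau_{n_1n_2n_3}&=\langle\delta_1|L_1^{n_1}\,\partial^{n_2}V_{\delta_2}(1)\,L_{-1}^{n_3}|\delta_3\rangle
=(-1)^{n_2}(\delta_2+\delta_3-\delta_1+n_3-n_1)_{n_2}\\
&\times\sum_{j}\binom{n_1}{j}\binom{n_3}{j}j!\,(\delta_1+\delta_3-\delta_2)_j(\delta_1+\delta_2-\delta_3)_{n_1-j}(\delta_2+\delta_3-\delta_1)_{n_3-j}\,.
\end{aligned}
\ee
The torus necklace block is $\mathcal F^{\,h}_{\delta}=\Tr\big(q^{L_0}V_{h_1}(z_1)\cdots V_{h_n}(z_n)\big)$, where $V_{h_i}$ maps $U_{\delta_{i+1}}$ to $U_{\delta_i}$ and $\delta_{n+1}=\delta_1$. Put $z_{i+n}=qz_i$ and $z_{i,j}=z_i-z_j$. For $n\ge2$ the shadow formalism gives \cite{AM}
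\be\label{neck}
\mathcal F^{\,h}_{\delta}=\sum_{m_i\ge0}\prod_{i=1}^n
\left(\frac{z_{i-1,i+1}}{z_{i-1,i}\,z_{i,i+1}}\right)^{h_i}
\frac{(\delta_i+\delta_{i+1}-h_i)_{m_i+m_{i+1}}}{m_i!\,(2\delta_i)_{m_i}}
\left(\frac{z_{i-2,i-1}\,z_{i,i+1}}{z_{i-2,i}\,z_{i-1,i+1}}\right)^{\delta_i+m_i},
\ee
with $m_{n+1}=m_1$. For $n=1$ one has $\mathcal F^h_\delta=z^{-h}q^\delta(1-q)^{h-1}{}_2F_1(h,h+2\delta-1;2\delta;q)$.

\section{Superconformal field theory}\label{sec:scft}

\subsection{Modules and vertex operators}

The $N=1$ algebra consists of the Virasoro algebra with central charge $c$ and of the modes $G_r$, with $r\in\mathbb Z+\frac12$ (NS) or $r\in\mathbb Z$ (R), which obey
\be
[L_m,G_r]=\left(\tfrac m2-r\right)G_{m+r}\,,\qquad
\{G_r,G_s\}=2L_{r+s}+\tfrac c3\left(r^2-\tfrac14\right)\delta_{r+s,0}\,.
\ee
We write $M_\Delta$ for the NS Verma module and $|u|\in\{0,1\}$ for the parity of $u\in M_\Delta$. The R module $W_\beta$ is generated by the negative modes from a single highest vector with
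\be\label{beta}
G_0|\beta\rangle=\beta|\beta\rangle\,,\qquad \beta^2=\Delta-\frac c{24}\,.
\ee
Each module carries the bilinear Gram form $B$, for which $L_{-m},G_{-r}$ are adjoint to $L_m,G_r$. There is an isometry $\Pi:W_\beta\to W_{-\beta}$ that sends $|\beta\rangle$ to $|{-\beta}\rangle$, commutes with $L_m$ and anticommutes with $G_r$. The usual R module with two ground states is $W_\beta\oplus W_{-\beta}$, with $(-1)^F=\Pi$.

A vertex has slots $1,2,3$ at $x=\infty,1,0$. Slot 2 carries an NS module. Slots 1 and 3 are both NS (an \emph{NS vertex}) or both R (an \emph{R vertex}). The three-point form is $\rho(u_1,u_2,u_3)=B(u_1,Y(u_2)u_3)$. For $g(x)=x^{r+1/2}(x-1)^j$, with $j\in\mathbb Z$ and $r$ in the sector of slots 1 and 3, define coefficients by the expansions at the three punctures,
\be
g=\sum_s g^{(1)}_sx^{s+\frac12}\ \ (|x|>1),\qquad
g=\sum_s g^{(2)}_s(x-1)^{s+\frac12},\qquad
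g=\sum_s g^{(3)}_sx^{s+\frac12}\ \ (|x|<1),
\ee
and set $G^{(i)}[g]=\sum_s g^{(i)}_sG_s$. A vertex operator of \emph{type} $p\in\{0,1\}$ obeys the Ward identities
\be\label{ward}
G^{(1)}[g]\,Y(u)-(-1)^{p+|u|}\,Y(u)\,G^{(3)}[g]-Y\big(G^{(2)}[g]u\big)=0\,,
\ee
and their Virasoro analogues, which have no sign factor. We abbreviate $\sigma=(-1)^p$.

We will use the following \emph{reduction} several times. Suppose the state in slot 1, 2 or 3 begins with $G_{-r}$, $r\ge1$. Apply \eqref{ward} with $g=x^{r+1/2}$, $(x-1)^{1/2-r}$ or $x^{1/2-r}$ respectively, multiplying the second function by $x^{1/2}$ at an R vertex. This expresses the given matrix element through ones of smaller total level. The modes $L_{-m}$, $m\ge2$, are removed in the same way. Thus $\rho$ is determined by its values on $L_{-1}^n|\beta\rangle$ and on
\be
|n,k\rangle=L_{-1}^nG_{-1/2}^k|\Delta\rangle\,,\qquad k=0,1\,.
\ee
The latter states span the $\mathfrak{osp}(1|2)$ module $\mathcal V_\Delta$. They have norm $n!(2\Delta)_{n+k}$ and satisfy
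\be\label{Gact}
G_{-1/2}|n,k\rangle=|n+k,1-k\rangle\,,\qquad G_{1/2}|n,k\rangle=(n+2k\Delta)\,|n+k-1,1-k\rangle\,.
\ee

At an NS vertex we require $\rho$ to have total parity $p$ and normalize it by the constants below. On the states $|n_i,k_i\rangle$ it equals $t_{k_1k_2k_3}\tau_{n_1n_2n_3}$ with $\delta_i=\Delta_i+k_i/2$, where
\be\label{ttable}
\begin{aligned}
p=0:&\quad t_{000}=1,\quad t_{110}=\Delta_1+\Delta_2-\Delta_3,\quad t_{101}=\Delta_1-\Delta_2+\Delta_3,\quad t_{011}=\Delta_1-\Delta_2-\Delta_3,\\
p=1:&\quad t_{100}=t_{010}=t_{001}=1,\quad t_{111}=\Delta_1+\Delta_2+\Delta_3-\tfrac12\,.
\end{aligned}
\ee
At an R vertex we normalize $\rho$ to 1 on the highest vectors. Then \eqref{ward} with $g=x^{1/2}$ gives
\be\label{xi}
\rho\big(|\beta_1\rangle,G_{-1/2}|\Delta_2\rangle,|\beta_3\rangle\big)=\xi\,,\qquad \xi=\beta_1-\sigma\beta_3\,.
\ee
These forms exist: they are the standard three-point blocks \cite{HJS06,HJS08,Suchanek}, restricted in the R case to the summands $W_{\pm\beta}$. They are unique by the reduction, and uniqueness gives
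\be\label{flipY}
Y^{p}_{\beta_1,\beta_3}(u)=Y^{1-p}_{\beta_1,-\beta_3}(u)\,\Pi=(-1)^{|u|}\,\Pi\,Y^{1-p}_{-\beta_1,\beta_3}(u)\,.
\ee

\subsection{Superconformal blocks}

Take a connected trivalent graph whose internal \emph{edges} and external \emph{legs} are labelled NS or R. The R edges and legs form disjoint paths and loops. We orient them, so that each R edge joins a slot 3 to a slot 1. The subscript $vi$ refers to slot $i$ of the vertex $v$.

Choose a type $p_v$ for each vertex and a parity $f_e\in\{0,1\}$ for each NS edge or leg. An NS leg carries the state $G_{-1/2}^{f_e}|\Delta_e\rangle$, and an R leg carries $|\beta_e\rangle$. The block is the contraction
\be\label{block}
F^{p}(c,\beta)=\Big\langle\bigotimes_v\rho_v\,,\ \bigotimes_{{\rm edges}\ e}\ \sum_{n}q_e^{\,n}B_{e,n}^{-1}\Big\rangle\,,
\ee
where $B_{e,n}$ is the Gram matrix at level $n$. The sum runs over $n\in\mathbb Z_{\ge0}$ on an R edge and over $n\in f_e/2+\mathbb Z_{\ge0}$ on an NS edge.

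No signs are included in \eqref{block}. Spin structures and Grassmann reorderings only supply phases that depend on the $f_e$ and insertions of $\Pi$, which are absorbed by \eqref{flipY}. The blocks for every spin structure are therefore constant linear combinations of \eqref{block}.\footnote{Ref.~\cite{CWYZ} puts the NS puncture of an R vertex at infinity. This is a $c$-independent M\"obius change of local coordinates.} For any signs $\omega_e=\pm1$ on the R edges and legs, \eqref{flipY} also gives
\be\label{flipF}
F^{p}(c,\omega\beta)=F^{p(\omega)}(c,\beta)\prod_{{\rm R\ vertices}}\omega_{v1}^{\,f_{v2}}\,,\qquad
(-1)^{p_v(\omega)}=\omega_{v1}\,\omega_{v3}\,\sigma_v\,,
\ee
with the types of the NS vertices unchanged.

\section{Modules and vertex operators at large central charge}\label{sec:limit}

We keep all dimensions fixed and set
\be\label{kappa}
c=-\frac{24}{\kappa^2}\,,\qquad \beta_e=\frac{\sqrt{1+\kappa^2\Delta_e}}{\kappa}\,,\qquad\kappa\to0\,.
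\ee
Other signs of the $\beta_e$ are covered by \eqref{flipF}. As a basis of a module we take ordered monomials in $\kappa L_{-m}$ ($m\ge2$) and $\kappa G_{-r}$ ($r\ge1$), applied to $|n,k\rangle$ or to $L_{-1}^n|\beta\rangle$. The bracket of two rescaled generators is a constant plus $\kappa$ times a rescaled generator. Hence all $\kappa L_m$ and $\kappa G_r$, the unrescaled $L_{0},L_{\pm1}$, and $B$ have matrix elements holomorphic at $\kappa=0$.

\subsection{Free fields}

At $\kappa=0$ the operators $\kappa L_m$ and $\kappa G_r$ become free oscillators $a_m$ and $\lambda_r$,
\be
[a_m,a_n]=-2(m^3-m)\delta_{m+n,0}\,,\qquad\{\lambda_r,\lambda_s\}=2(1-4r^2)\delta_{r+s,0}\,,
\ee
with $a_0=a_{\pm1}=\lambda_{\pm1/2}=0$. Let $H_{NS}$ and $H_R$ be their Fock spaces, with $\lambda_0|0\rangle=|0\rangle$ in $H_R$, and let $\Theta$ be the parity operator of $H_{NS}$. Besides $a(x)=\sum a_mx^{-m-2}$ and $\lambda(x)=\sum\lambda_rx^{-r-3/2}$ we need the field
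\be\label{eta}
\eta(x)=\sum_{r\ne\pm1/2}\eta_r\,x^{\frac12-r}\,,\qquad\eta_r=\frac{\lambda_r}{2(1-4r^2)}\,.
\ee
It satisfies $\lambda=-8\eta''$ and $\{\lambda_r,\eta(x)\}=x^{r+1/2}$ for $r\neq\pm\frac12$. Vacuum correlators follow by Wick's theorem from $\langle a(x)a(y)\rangle=-12(x-y)^{-4}$ and
\be\label{prop}
\langle\eta(x)\lambda(y)\rangle_{NS}=\frac1{x-y}\,,\qquad
\langle\eta(x)\lambda(y)\rangle_{R}=\frac{x^{1/2}(x+y)}{2y^{3/2}(x-y)}\,,\qquad
\langle\eta(x)\lambda_0\rangle_R=\frac{x^{1/2}}2\,.
\ee
To an odd number of fermions in the R sector one first appends $\lambda_0$ on the right.

For $A\in H_{NS}$ let $\Yf(A)$ be the free-field vertex operator on $H_{NS}$ or $H_R$. It is obtained by writing the modes in $A$ as contour integrals of $a(x),\lambda(x)$ around $x=1$, with $\Yf(|0\rangle)=1$. By contour deformation it obeys \eqref{ward} with $p=0$ and with $G,L$ replaced by $\lambda,a$. By \eqref{prop}, the matrix elements of $\eta(x)\Yf(A)$ are rational in $x$, up to a factor $x^{1/2}$ in the R sector. For $r=\pm\frac12$ we define
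\be\label{E}
E_{2,r}(A)=\operatorname*{Res}_{x=1}\frac{\eta(x)\Yf(A)}{(x-1)^{r+3/2}}\,,\qquad
E_{3,r}(A)=\operatorname*{Res}_{x=0}\frac{\eta(x)\Yf(A)}{x^{r+3/2}}\,,
\ee
the second one in the NS sector only. None of these objects depends on the dimensions.

\subsection{Ramond modules}

At $\kappa=0$ the operators $L_0,L_{\pm1}$ act linearly on the oscillators and preserve their brackets. The same action is generated by operators $L_j^{\rm free}$ quadratic in the oscillators. We fix the constant in $L_0^{\rm free}$ by $[L_1^{\rm free},L_{-1}^{\rm free}]=2L_0^{\rm free}$. From $[\lambda_1,L_{-1}]=[L_1,\lambda_{-1}]=\frac32\lambda_0$ and $\{\lambda_1,\lambda_{-1}\}=-6$ we find
\be
L_{-1}^{\rm free}|0\rangle=-\tfrac14\lambda_{-1}|0\rangle\,,\qquad
L_0^{\rm free}|0\rangle=\tfrac12L_1^{\rm free}L_{-1}^{\rm free}|0\rangle=-\tfrac3{16}|0\rangle\,.
\ee
The differences $\ell_j=L_j-L_j^{\rm free}$ commute with all oscillators and form an $\mathfrak{sl}(2)$ algebra, under which $|\beta\rangle$ has weight $\Delta+\frac3{16}$. The state $\ell_{-1}^n|\beta\rangle$ equals $L_{-1}^n|\beta\rangle$ up to states that begin with a creation oscillator. So the states $\ell_{-1}^n|\beta\rangle$ generate the module freely under the creation oscillators, and
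\be\label{Rfact}
W_\beta\big|_{\kappa=0}=H_R\otimes U_{\Delta+3/16}\,.
\ee
The Gram form factorizes as well, since $\ell_{-1}$ is adjoint to $\ell_1$.

\subsection{Neveu-Schwarz modules}

Our basis identifies $M_\Delta$ with $H_{NS}\otimes\mathcal V_\Delta$. We call an operator or a form \emph{$k$-even} if it conserves the label $k$ of $|n,k\rangle$. We need the terms of order $\kappa$ that are not $k$-even.

The subspace $\mathcal V_\Delta$ is preserved by $L_{m\ge-1}$ and $G_{r\ge-1/2}$, whose action on it is independent of $c$. Put $\gamma_r=\Theta\otimes G_r|_{\mathcal V_\Delta}$ for $r\ge-\frac12$ and $\gamma_r=0$ otherwise. Now move a rescaled generator to the right through a basis monomial. Each bracket gives a constant or $\kappa$ times a rescaled generator, and the latter is $k$-even at $\kappa=0$. So at order $\kappa$ the label $k$ changes only when $\kappa G_r$ reaches $\mathcal V_\Delta$, which contributes $\kappa\gamma_r$.

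The terms with $r\ge\frac32$ can be removed. The operator $X=\sum_{r\ge3/2}\eta_{-r}\gamma_r$ preserves the level, commutes with $a_m$, and satisfies $[\lambda_r,X]=\gamma_r$ for $|r|\ge\frac32$. From now on we use the basis $(1-\kappa X)(A\otimes v)$. This does not change the states on the legs. In the new basis
\be\label{NSfact}
\begin{aligned}
\kappa L_m&=a_m+\kappa\,(k\text{-even})+O(\kappa^2)\,,\\
\kappa G_r&=\lambda_r+\kappa\,\delta_{|r|,1/2}\,\gamma_r+\kappa\,(k\text{-even})+O(\kappa^2)\,,\\
B&=B_{H}\otimes B_{\mathcal V}+\kappa\,(k\text{-even})+O(\kappa^2)\,.
\end{aligned}
\ee
To obtain the last line, let $B'$ be the $k$-changing part of $B$ at order $\kappa$. By the first two lines, $a_{-m}$ and $\lambda_{-r}$ are adjoint to $a_m$ and $\lambda_r$ with respect to $B'$. Hence $B'$ is determined by its values on Fock vacua. These vanish, because $Xv$ contains an oscillator and so $B\big((1-\kappa X)v,(1-\kappa X)v'\big)=B_{\mathcal V}(v,v')+O(\kappa^2)$.

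\subsection{Vertex operators}\label{sec:vertex}

Define the global vertex operator $\Yg$ on the modules $\mathcal V$ and $U$ by the matrix elements
\be\label{gl}
\rho^{\rm gl}=\begin{cases}t_{k_1k_2k_3}\,\tau_{n_1n_2n_3}&\text{at an NS vertex},\\[2pt]
2^p\,\delta_{k_2,p}\,\tau_{n_1n_2n_3}&\text{at an R vertex}.\end{cases}
\ee
Here $\delta_i=\Delta_i+k_i/2$ in an NS slot and $\delta_i=\Delta_i+\frac3{16}$ in an R slot. We call a matrix element \emph{balanced} if the labels $k$ in the NS slots add up to $p$ modulo 2. Put $\hat Y=Y$ at an NS vertex and $\hat Y=\kappa^pY$ at an R vertex.

We claim that $\hat Y$ is holomorphic at $\kappa=0$, that its balanced part is $Y^{(0)}+O(\kappa)$, and that its unbalanced part is $\kappa Y^{(1)}+O(\kappa^2)$. For $v=|n,k\rangle$ these operators are
\begin{align}
Y^{(0)}(A\otimes v)&=\Yf(A)\,\Theta^{p+k}\otimes\Yg(v)\,,\label{Y0}\\
Y^{(1)}(A\otimes v)&=(-1)^{|A|}\sum_{r=\pm1/2}\Big[E_{2,r}(A)\,\Theta^{p+k+1}\otimes\Yg(G_rv)\nonumber\\
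&\hspace{7em}+(-1)^{p+k}E_{3,r}(A)\,\Theta^{p+k+1}\otimes\Yg(v)\,G_r\Big]\,.\label{Y1}
\end{align}
At an R vertex the last term is absent, and $\Theta$ is omitted since only even powers of it occur. The proof has three steps.

\medskip\noindent\textbf{Step 1: regularity.} Multiply \eqref{ward} by $\kappa$. The reduction then has holomorphic coefficients. It ends on polynomials in the dimensions, multiplied at an R vertex by $1$ or $\xi$. By \eqref{kappa},
\be\label{xilim}
\xi=\tfrac\kappa2(\Delta_1-\Delta_3)+O(\kappa^3)\quad(p=0)\,,\qquad \kappa\xi=2+O(\kappa^2)\quad(p=1)\,.
\ee
Hence $\hat Y$ is holomorphic.

\medskip\noindent\textbf{Step 2: order $\kappa^0$.} At $\kappa=0$ the operator $Z=\hat Y$ solves $\mathcal W_gZ=0$ and its bosonic analogue, where
\be
(\mathcal W_gZ)(u)=\lambda^{(1)}[g]Z(u)-(-1)^{p+|u|}Z(u)\lambda^{(3)}[g]-Z\big(\lambda^{(2)}[g]u\big)\,.
\ee
These equations act only on the Fock factors. By the reduction, a solution is determined by its values on the Fock vacua.

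At an NS vertex \eqref{Y0} is a solution with the right values, by \eqref{ttable}. At an R vertex with $k\ne p$, the choice $g=x^{1/2}$, $A=|0\rangle$ gives $\{\lambda_0,Z\}=0$. Since $\lambda_0=1$ on both vacua, the only solution is zero. For $k=p$ every solution has the form $\Yf(A)\otimes y(v)$. The Ward identities of $L_0,L_{\pm1}$ with $A=|0\rangle$ say that $y$ is an $\mathfrak{sl}(2)$ vertex operator for the $\ell_j$. Its normalization is $2^p$ by \eqref{xilim}. This proves \eqref{Y0}.

\medskip\noindent\textbf{Step 3: order $\kappa$.} Take the unbalanced part of $\kappa\times$\eqref{ward} at first order. The $k$-even corrections in \eqref{NSfact} and the corrections in R slots do not contribute, because they act on the balanced operator $Y^{(0)}$. The bosonic identities therefore stay homogeneous. The fermionic ones become
\be\label{inhom}
\begin{aligned}
(\mathcal W_gY^{(1)})(A\otimes v)={}&(-1)^{|A|}\Yf(A)\,\Theta^{p+k+1}\otimes\sum_{r=\pm1/2}\Big[g^{(2)}_r\Yg(G_rv)\\
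&+(-1)^{p+k}g^{(3)}_r\Yg(v)G_r-g^{(1)}_rG_r\Yg(v)\Big]\,,
\end{aligned}
\ee
where only the first term is present at an R vertex. Set $\hat g=g$ at an R vertex and $\hat g=g-g^{(1)}_{1/2}x-g^{(1)}_{-1/2}$ at an NS vertex. In the NS case the sum in \eqref{inhom} vanishes for linear $g$, by $\mathfrak{osp}(1|2)$ invariance. So we may replace $g$ by $\hat g$ on the right, which removes the last term.

By \eqref{eta} we have $\{\lambda^{(1)}[g],\eta(x)\}=\hat g(x)$. Together with the Ward identity of $\Yf$ this gives
\be
\mathcal W_g\Big[(-1)^{|A|}\eta(x)\Yf(A)\,\Theta^{p+k+1}\Big]=\hat g(x)\,(-1)^{|A|}\Yf(A)\,\Theta^{p+k+1}\,.
\ee
Taking the residues \eqref{E} shows that \eqref{Y1} solves \eqref{inhom}. It solves the bosonic identities because $\eta$ commutes with $a_m$.

It remains to exclude a homogeneous solution. At an R vertex there is none, by Step 2. At an NS vertex we compare values on the Fock vacua. There \eqref{Y1} vanishes, since $\langle\eta\rangle_{NS}=0$. The exact form on the states $(1-\kappa X)v_i$ equals $\rho^{\rm gl}(v_1,v_2,v_3)+O(\kappa^2)$, because \eqref{Y0} vanishes on a single oscillator. Its unbalanced part thus vanishes at order $\kappa$ too, and \eqref{Y1} follows.

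\section{Large-$c$ superconformal blocks on an arbitrary graph}\label{sec:graph}

Delete all R edges and R legs from the graph. We call the connected pieces that remain \emph{components}. A component may consist of one R vertex with an NS leg. A component is \emph{odd} if the types of its vertices and the parities of its legs have an odd sum. Let $N_{\rm odd}$ be the number of odd components, and put
\be\label{D}
D=\sum_{{\rm R\ vertices}}p_v-N_{\rm odd}\,.
\ee

Multiplying \eqref{block} by $\kappa^{D+N_{\rm odd}}$ replaces every $Y$ by $\hat Y$, so all factors become holomorphic. Suppose that $k$ is conserved along the edges of a component and that all its vertices are balanced. Adding up the balance conditions shows that the component is even. Every odd component therefore contains an unbalanced vertex, which costs a factor $\kappa$, or a $k$-changing edge, which costs $\kappa^2$ by \eqref{NSfact}. The expansion thus starts at order $\kappa^{N_{\rm odd}}$. At this order each odd component contains exactly one $Y^{(1)}$, and all other factors are taken at $\kappa=0$.

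Each term of \eqref{Y0} and \eqref{Y1}, and each inverse Gram matrix at $\kappa=0$, is a Fock factor times a global factor. The contraction therefore factorizes, and we obtain our first main result:
\be\label{main1}
\boxed{\ \lim_{\kappa\to0}\kappa^{D}F^{p}=\mathcal L^{p}\equiv\sum_{k}\sum_{J}Z_{k,J}(q)\,\mathcal G_{k,J}(q)\,.\ }
\ee
Both sums are finite. The first runs over labels $k_e\in\{0,1\}$ on the NS edges, with $k_e=f_e$ on the legs, for which exactly $N_{\rm odd}$ vertices are unbalanced. The label $J$ assigns to each unbalanced vertex an NS slot $i\in\{2,3\}$ and a number $r=\pm\frac12$. The global factor is
\be\label{Gser}
\mathcal G_{k,J}=\sum_{n_e\ge0}\ \prod_{{\rm NS\ edges}}\frac{q_e^{\,n_e+k_e/2}}{n_e!\,(2\Delta_e)_{n_e+k_e}}
\prod_{{\rm R\ edges}}\frac{q_e^{\,n_e}}{n_e!\,(2\Delta_e+\frac38)_{n_e}}\ \prod_v\rho^{\rm gl}_v\,.
\ee
Here $\rho_v^{\rm gl}$ is given by \eqref{gl} and \eqref{tau}, with $n_e=0$ on the legs. At an unbalanced vertex one first acts with $G_r$ in slot $i$, using \eqref{Gact}.

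The factor $Z_{k,J}$ is the contraction \eqref{block} for the Fock spaces, with vacua on the legs and parity $f_e+k_e$ on the NS edges. Its vertex operators are
\be
\Yf(A)\,\Theta^{p+k_2}\quad\text{(balanced)},\qquad
(-1)^{|A|+(i-2)(p+k_2)}E_{i,r}(A)\,\Theta^{p+k_2+1}\quad\text{(unbalanced)}.
\ee
Each of its coefficients is a finite Wick sum, independent of all dimensions. If $N_{\rm odd}=0$, each $\mathcal G_k$ is an $\mathfrak{sl}(2)$ block with weights $\Delta_e+k_e/2$ and $\Delta_e+\frac3{16}$, times a rational constant. In particular, the shadow map $\delta\to1-\delta$ acts on a Ramond dimension as $\Delta\to\frac58-\Delta$. This is the counterpart of the NS relation $\Delta\to\frac12-\Delta$ of \cite{BRR}.

The exponent $D$ cannot be lowered in general. Suppose that the graph has R vertices and that no R edge joins a vertex to itself. Each component is connected and contains an R vertex. So we can choose $k$ such that the unbalanced vertices are R vertices, one in each odd component. For $f=k$ the lowest coefficient of $F^p$ is a product of the constants \eqref{ttable}, \eqref{xi} and $(2\Delta_e)^{-k_e}$. By \eqref{xilim} it has exact order $\kappa^{-D}$.

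As an example, join two one-vertex R loops $A,B$ by an NS edge of dimension $\Delta$. For $p_A=p_B=1$ this genus-two block has $D=2$, and its level-$\frac12$ coefficient $2\beta_A\beta_B/\Delta$ grows as $c$. This agrees with the observation of \cite{CWYZ} that the unnormalized limit does not exist.

\section{Torus superconformal blocks}\label{sec:torus}

Let $\phi_i(z)$ and $\psi_i(z)$ be the type-$p_i$ vertex operators of $|h_i\rangle$ and $G_{-1/2}|h_i\rangle$. Put $\Phi_i=\phi_i$ if $f_i=0$ and $\Phi_i=\psi_i$ if $f_i=1$. The necklace block is
\be
\mathcal B=\Tr\big(q^{L_0}\Phi_1(z_1)\cdots\Phi_n(z_n)\big)\,,
\ee
where the module to the left of $\Phi_i$ has dimension $\Delta_i$. Up to a monomial prefactor this is \eqref{block} with $q_i=z_i/z_{i-1}$, summed in the NS case over the parities of the edges.

\subsection{Neveu-Schwarz sector}

The trace vanishes unless $\sum_i(p_i+f_i)$ is even. The two spin structures correspond to inserting $\varepsilon^{2(L_0-\Delta_1)}$ with $\varepsilon=\pm1$. The powers of $\Theta$ in \eqref{Y0} cancel, and
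\be\label{NSneck}
\lim_{\kappa\to0}\mathcal B=\prod_{j\ge2}\frac{1+\varepsilon q^{j-1/2}}{1-q^j}
\sum_{k_1=0,1}\varepsilon^{k_1}\,\mathcal F^{\,h+f/2}_{\Delta+k/2}\,
\prod_{i=1}^n\frac{t_{k_if_ik_{i+1}}(\Delta_i,h_i,\Delta_{i+1})}{(2\Delta_i)^{k_i}}\,,
\ee
where $k_{i+1}=k_i+p_i+f_i$ modulo 2. The sum is the global series of \cite{BG}, written in terms of \eqref{neck}. For $n=1,2$ and $\varepsilon=-1$ it gives the blocks of \cite{BRR} up to normalization. For instance, $n=2$ and $p=f=0$ give the coefficients $1$ and $-(\Delta_1+\Delta_2-h_1)(\Delta_1+\Delta_2-h_2)/(4\Delta_1\Delta_2)$.

\subsection{Ramond sector}

On the space \eqref{Rfact}, eqs.~\eqref{Y0} and \eqref{Y1} read
\be\label{dict}
\begin{aligned}
p=0:&\qquad\phi\to V_h\,,&\kappa^{-1}\psi&\to\eta\,\partial V_h+2h\,\eta'\,V_h\,,\\
p=1:&\qquad\phi\to2\eta\,V_{h+1/2}\,,\qquad&\kappa\,\psi&\to2V_{h+1/2}\,.
\end{aligned}
\ee
So we need the trace over $H_R$ of the fields $\eta(y_i)$ with $i\in I=\{i:p_i\ne f_i\}$. Put $\varepsilon=(-1)^{|I|}$.

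On $H_R$ the zero mode acts as $\lambda_0=(-1)^N$, where $N$ counts the fermionic oscillators. If $|I|$ is odd we insert $1=\lambda_0(-1)^N$ on the right. In both cases the trace then contains an even number of fermions and the weight $\varepsilon^N$. Thus $\varepsilon=1$ and $\varepsilon=-1$ are the even and odd Ramond spin structures. The zero modes anticommute with the other modes, and a product of an even number of them equals 1. Wick's theorem therefore applies, with $\langle\lambda_0\lambda_0\rangle=1$ and $\langle\lambda_j\lambda_{-j}\rangle=2(1-4j^2)/(1+\varepsilon q^j)$ for $j\neq0$.

Let $S$ be the antisymmetric matrix with entries
\be
S_{il}=\sqrt{y_iy_l}\,\bigg[\frac14+\sum_{j\ne0}\frac{(y_l/y_i)^j}{2(1-4j^2)(1+\varepsilon q^j)}\bigg]\,,\qquad i<l\,,\quad i,l\in I\,.
\ee
For odd $|I|$ it is bordered by a last column with entries $\sqrt{y_i}/2$ and the corresponding row. With $D=\sum_if_i(2p_i-1)$ we obtain
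\be\label{Rneck}
\lim_{\kappa\to0}\kappa^D\mathcal B=2^{\sum_ip_i}\,q^{-\frac3{16}}\prod_{j\ge1}\frac{1+\varepsilon q^j}{1-q^{j+1}}
\prod_{i:\,p_i=0,\,f_i=1}\!\!\big(\partial_{z_i}+2h_i\partial_{y_i}\big)
\Big[\Pf S(y)\ \mathcal F^{\,h+p/2}_{\Delta+3/16}(q,z)\Big]\bigg|_{y=z}.
\ee
This covers all $n$, all components of the superfields and all types of vertices.

\section{Recursion in the central charge}\label{sec:rec}

At fixed dimensions a Ramond block is not a rational function of $c$, because it depends on the roots $\beta_e$. It also grows at infinity, at a rate that depends on their signs. We remove both difficulties by a weighted sum over the signs.

\subsection{The kernel and the recursion}

Call an R vertex \emph{marked} if its slot 2 is a leg with $f=0$. The other R vertices are \emph{unmarked}. We assume first that
\be\label{cond}
\text{every R loop contains a marked vertex or has }\ \sum_{v\in{\rm loop}}(p_v+f_{v2})\ \text{ even}.
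\ee
This restriction is lifted in section~\ref{sec:lift}. Call an R edge or leg \emph{initial} if it occupies slot 3 of a marked vertex or is a leg in slot 1. Every other R edge or leg occupies slot 3 of exactly one unmarked vertex. Let $N_{\rm in}$ be the number of initial edges and legs, and $N_\circ$ the number of R loops without marked vertices. For two sets of variables $\beta,\beta'$ define
\be\label{K}
K(\beta,\beta')=2^{-N_\circ}\prod_{e\ {\rm initial}}\frac{\beta'_e+\beta_e}{2\beta'_e}
\prod_{v\ {\rm unmarked}}\frac{\beta'_{v3}+\beta_{v3}+\sigma_v(\beta'_{v1}-\beta_{v1})}{2\beta'_{v3}}\,.
\ee

Let $c_{rs}(\Delta)$ be the central charge at which the module of dimension $\Delta$ has a singular vector $\chi_{rs}$ at level $rs/2$. Here $r\ge2$, $s\ge1$, and $r+s$ is even (NS) or odd (R). Let $F_{e,rs}$ be the block in which the module on the edge $e$ is replaced by the one generated by $\chi_{rs}$, so that $\Delta_e\to\Delta_e+rs/2$. On an NS edge, $f_e$ and the type at each end of $e$ are also shifted by $rs$ modulo 2. On an R edge, $\beta_e$ becomes the $G_0$ eigenvalue of $\chi_{rs}$. These shifts preserve \eqref{cond}. Our second main result is
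\be\label{main2}
\boxed{\ F^p(c,\beta)=\mathcal U(\beta)+\sum_{{\rm edges}\ e}\ \sum_{r,s}\frac{q_e^{\,rs/2}}{c-c_{rs}(\Delta_e)}
\sum_{\beta'}K(\beta,\beta')\,R_{e,rs}(\beta')\,F_{e,rs}\big(c_{rs}(\Delta_e),\beta'\big)\,.\ }
\ee
The last sum runs over all solutions of $\beta_{e'}'^{\,2}=\Delta_{e'}-c_{rs}(\Delta_e)/24$, where $e'$ ranges over the R edges and legs. The coefficients $R_{e,rs}$ are defined in \eqref{res} and listed in appendix~\ref{app:res}. The regular part is built from \eqref{main1}:
\be\label{seed}
\mathcal U(\beta)=2^{-N_\circ-N_{\rm in}}\sideset{}{'}\sum_{\omega}\ \mathcal L^{p(\omega)}
\prod_{{\rm R\ vertices}}\omega_{v1}^{\,f_{v2}}
\prod_{\substack{v\ {\rm unmarked}\\ p_v(\omega)=1}}\frac{\omega_{v1}(\beta_{v1}-\sigma_v\beta_{v3})}2\,.
\ee
The prime restricts the sum to those signs for which every odd component, computed with the types $p(\omega)$, is a marked vertex with its leg. Each pole term in \eqref{main2} carries a positive power of some $q_e$, so the recursion determines $F^p$ order by order. Without R edges and legs $K=1$, and we recover the NS recursion \cite{BG}.

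\subsection{Proof}

Fix $c$ and $\beta$, and consider the function of a new variable $c'$
\be\label{Psi}
\Psi(c')=\sum_{\beta':\ \beta_e'^{\,2}=\Delta_e-c'/24}K(\beta,\beta')\,F^p(c',\beta')\,.
\ee

\medskip\noindent\textbf{Step 1: the value at $c'=c$.} Here $\beta'=\omega\beta$. The factor of $K$ for an initial edge or leg is $\delta_{\omega_e,1}$. The factor for an unmarked vertex with $\omega_{v1}=1$ is $\delta_{\omega_{v3},1}$. Hence only $\omega=1$ survives on paths and on loops with a marked vertex, and $\omega$ is constant on each remaining loop. For $\omega=-1$ the factors on such a loop multiply to $\prod\sigma_v\beta_{v1}/\beta_{v3}=\prod\sigma_v$. By \eqref{flipF} the block is multiplied by $\prod(-1)^{f_{v2}}$. These signs cancel by \eqref{cond}, so the two values of $\omega$ contribute equally and compensate $2^{-N_\circ}$. Thus $\Psi(c)=F^p(c,\beta)$.

\medskip\noindent\textbf{Step 2: rationality.} Three-point forms and Gram matrices are polynomial in $c'$ and $\beta'$. The Gram determinant at level $n$ is a nonzero constant times
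\be\label{Kac}
\prod_{r,s\ge1}\big(\Delta-\Delta_{rs}(c')\big)^{P(n-rs/2)}\,,
\ee
where $P$ counts the states of the module at a given level, $r+s$ has the parity of the sector, and $\Delta_{rs}$ is given in \eqref{Drs} \cite{MRC}. So each coefficient of $KF^p$ is a polynomial in $c',\beta'$, divided by these determinants and by $\prod_e\beta'_e$. The sum over signs keeps the part of the numerator that is odd in every $\beta'_e$. After division by $\prod_e\beta_e'$ this part is a polynomial in $c'$. Hence $\Psi$ is rational in $c'$, and its only finite poles are at the points $c_{rs}(\Delta_e)$.

\medskip\noindent\textbf{Step 3: the value at infinity.} Put $c'=-24/\kappa^2$ and $\beta'_e=\omega_e\kappa^{-1}\sqrt{1+\kappa^2\Delta_e}$. Each initial factor of $K$ tends to $\frac12$. The factor of an unmarked vertex tends to $1$ if $p_v(\omega)=0$. If $p_v(\omega)=1$, then $\beta'_{v3}+\sigma_v\beta'_{v1}=O(\kappa)$ and the factor equals
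\be
\tfrac\kappa2\,\omega_{v1}(\beta_{v1}-\sigma_v\beta_{v3})+O(\kappa^2)\,.
\ee
This cancels the contribution of $v$ to the growth \eqref{D}. A marked vertex needs no such factor: when its type is 1 it is itself an odd component, so it does not contribute to $D$. By \eqref{flipF} and \eqref{main1}, each term of \eqref{Psi} is therefore $O(\kappa^{N'})$, where $N'\ge0$ is the number of the other odd components. The terms with $N'=0$ give $\Psi(\infty)=\mathcal U(\beta)$.

\medskip\noindent\textbf{Step 4: the residues.} This step is the usual one \cite{Zam,HJS06}. For generic dimensions the points $c_{rs}(\Delta_e)$ are distinct, all $\beta'$ are nonzero there, and the module generated by $\chi_{rs}$ is an irreducible Verma module. Its dimension at each level equals the order of the zero of \eqref{Kac}. It is therefore the whole kernel of $B$, and $B^{-1}$ has a simple pole. The residue is the inverse of the form $\partial_{c'}B$ restricted to the kernel.

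Differentiating the adjointness relations shows that this restricted form obeys them too. So it equals $\nu_{rs}=(\partial_{c'}B)(\chi_{rs},\chi_{rs})$ times the Gram form of the submodule. Next, restrict the three-point form at each end of $e$ to the submodule. It still obeys \eqref{ward}, with the type shifted by $rs$ if the end is in slot 2. If the end is in slot 1 or 3 of an NS vertex, we make the same shift by multiplying the form by $(-1)^{rs|u_3|}$, which is a constant at fixed parities. By uniqueness, the two restricted forms are multiples $\mathcal P,\mathcal P'$ of the normalized forms in $F_{e,rs}$. Hence
\be\label{res}
\operatorname*{Res}_{c'=c_{rs}(\Delta_e)}F^p=q_e^{\,rs/2}R_{e,rs}\,F_{e,rs}\,,\qquad R_{e,rs}=\frac{\mathcal P\,\mathcal P'}{\nu_{rs}}\,.
\ee
The partial fraction expansion of $\Psi(c')$, evaluated at $c'=c$, is now exactly \eqref{main2}.

\subsection{Arbitrary Ramond loops}\label{sec:lift}

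Suppose that an R loop violates \eqref{cond}. Split one of its edges $e$ into two edges $e',e''$ by a marked vertex of type 0, whose leg has dimension $h$. After doing this for every such loop, \eqref{main2} applies with generic $h,\Delta_{e'},\Delta_{e''}$.

For $h=0$ and $\beta_{e'}=\beta_{e''}=\beta_e$, the pair $\phi=1$, $\psi=0$ satisfies the Ward identities and the normalization. So the inserted operator is the identity, and the new block equals the original one with $q_e=q_{e'}q_{e''}$. The coefficients of \eqref{block} are regular at this point, since their only denominators are Gram determinants. The original block is thus the limit of \eqref{main2} as $h\to0$ and $\beta_{e'},\beta_{e''}\to\beta_e$. Individual terms of the recursion can have poles in this limit, but they cancel in the sum. In this way \eqref{main2} determines every block \eqref{block}.

\section{Conclusion and outlook}\label{sec:concl}

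We have found the large-$c$ asymptotics \eqref{main1} of $N=1$ superconformal blocks for every graph and spin structure. A Ramond module becomes a twisted Fock space times an $\mathfrak{sl}(2)$ module of weight $\Delta+\frac3{16}$, and the block grows at most as $|c|^{D/2}$, with $D$ given by \eqref{D}. On the torus this leads to the closed formula \eqref{Rneck}. The kernel \eqref{K} cancels the growth for all signs of the $\beta_e$ at once, and turns the asymptotics into the exact recursion \eqref{main2}.

Several questions remain. We have not studied the convergence of the plumbing series, nor compared the cost of \eqref{main2}, with its sum over signs, to that of the algorithm of \cite{CWYZ}. The factors $Z_{k,J}$ were resummed only for the necklace, and it would be useful to have them in closed form on other graphs. One can also look for an analogue of \eqref{K} for other twisted modules whose zero modes grow with $c$.

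\appendix
\section{Residue coefficients}\label{app:res}

This appendix quotes the known norms and fusion polynomials of singular vectors \cite{HJS06,BG,HJS08,Suchanek,HJS12} in our conventions. With $c=\frac32+3(b+b^{-1})^2$, the degenerate dimensions are
\be\label{Drs}
\Delta_{rs}=\frac{(b+b^{-1})^2-(rb+sb^{-1})^2}8+\frac{1-(-1)^{r+s}}{32}\,.
\ee
Put $y=4\Delta+rs-1$ in the NS sector and $y=4\Delta+rs-\frac54$ in the R sector. Then $c_{rs}(\Delta)$ corresponds to
\be
b^2=-\frac{y+\sqrt{y^2-(r^2-1)(s^2-1)}}{r^2-1}\,,
\ee
where the root is the same for $(r,s)$ and $(s,r)$ and equals $y$ for $s=1$. On an R edge we choose the sign of $b$ so that $\beta'_e=i(rb+sb^{-1})/\sqrt8$. The singular vector then has $G_0$ eigenvalue $(-1)^si(rb-sb^{-1})/\sqrt8$.

Normalize $\chi_{rs}$ so that $G_{-1/2}^{rs}$ (NS) or $L_{-1}^{rs/2}$ (R) has coefficient 1. In both sectors
\be\label{nu}
\frac1{\nu_{rs}}=-\frac{\partial c_{rs}}{\partial\Delta}\;2^{rs-2}\,(rb+sb^{-1})
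\prod_{\substack{1-r\le j\le r,\ \ 1-s\le l\le s\\ j+l\ {\rm even},\ \ (j,l)\ne(0,0)}}\frac1{jb+lb^{-1}}\,.
\ee
For $0\le j<r$ and $0\le l<s$ put $x_{jl}=i\big[(1-r+2j)b+(1-s+2l)b^{-1}\big]/\sqrt8$. In an NS slot put $\alpha^2=\Delta-(b+b^{-1})^2/8$. The factor $\mathcal P$ depends on the slot occupied by $e$:
\be\label{fusion}
\begin{array}{c|c|c}
\text{slot}&\text{NS vertex}&\text{R vertex}\\ \hline
1&(-1)^{rsf_3}\prod\limits_{j+l\equiv p}\big[(\alpha_2+x_{jl})^2-\alpha_3^2\big]&\prod\limits_{j+l\equiv0}\big[\alpha_2^2-(\sigma\beta'_3+x_{jl})^2\big]\\[10pt]
2&\prod\limits_{j+l\equiv p}\big[(\alpha_1+x_{jl})^2-\alpha_3^2\big]&\prod\limits_{j,l}\big[\beta'_1-(-1)^{j+l}\sigma\beta'_3+x_{jl}\big]\\[10pt]
3&(-1)^{rs(p+f_3)}\prod\limits_{j+l\equiv p}\big[(\alpha_2+x_{jl})^2-\alpha_1^2\big]&\prod\limits_{j+l\equiv0}\big[\alpha_2^2-(\sigma\beta'_1+x_{jl})^2\big]
\end{array}
\ee
Congruences are modulo 2, and $p,f_3$ are the values before the shift. The overall signs are fixed by the terms of highest degree, which come from the leading monomial of $\chi_{rs}$ and follow from \eqref{tau}, \eqref{ttable} and \eqref{xi}. If both ends of $e$ lie on one vertex, the table is applied twice, the second time with the data shifted by the first.

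\section{Low-level checks}\label{app:checks}

\textbf{Four Ramond legs.} Join two R vertices $A,B$ by an NS edge of dimension $\Delta$, and put $d=\Delta_1-\Delta_3$ at each vertex. At level $\frac32$, in the basis $L_{-1}G_{-1/2}|\Delta\rangle$, $G_{-3/2}|\Delta\rangle$, we have
\be
B=\begin{pmatrix}2\Delta(2\Delta+1)&4\Delta\\4\Delta&2\Delta+\frac{2c}3\end{pmatrix},\qquad
\rho=\Big(\big(d-\Delta-\tfrac12\big)\xi\,,\ \beta_1-\tfrac32\xi\Big)\,.
\ee
For $(p_A,p_B)=(0,1)$ the only component is odd and $D=0$. Direct inversion gives
\be
\lim_{\kappa\to0}\rho_AB^{-1}\rho_B^{T}=\frac{(d_A-\Delta)(d_A-\frac12)(d_B-\Delta-\frac12)}{2\Delta(2\Delta+1)}+\frac18\,.
\ee
These are the terms $k=1$ and $k=0$ of \eqref{main1}. The second one, for example, comes from the state $\lambda_{-3/2}|0\rangle$ of norm $-16$, on which \eqref{Y0} and \eqref{Y1} equal $1$ and $-2$.

For $p_A=p_B=0$ and $f=1$, eq.~\eqref{main1} is a single $\mathfrak{sl}(2)$ block times $Z=-\frac1{16}q^{3/2}-\frac3{64}q^{5/2}+\dots$. These two coefficients agree with the expansion of the elliptic integrals in eq.~(6.7) of \cite{Pog}.

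\medskip\noindent\textbf{One-point Ramond torus block.} In the basis $L_{-1}|\beta\rangle$, $G_{-1}|\beta\rangle$, the Gram matrix and the matrix elements of $\phi(1)$ are
\be
B=\begin{pmatrix}2\Delta&\frac32\beta\\ \frac32\beta&2\Delta+\frac c4\end{pmatrix},\qquad
\rho=\begin{pmatrix}2\Delta+h(h-1)&\ \sigma\big(\frac32\beta-(h+\frac12)\xi\big)\\ \frac32\sigma\beta+(h+\frac12)\xi&\ \sigma\big(2\Delta+\frac c4-2h\big)\end{pmatrix},
\ee
with $\xi=(1-\sigma)\beta$. The determinant is $\det B=\frac12(\Delta+\frac3{16})(c-c_{21})$, where $c_{21}$ corresponds to $b^2=-\frac83(\Delta+\frac3{16})$. The level-one coefficient $\Tr(B^{-1}\rho)$ equals
\be
\begin{aligned}
p=0:&\qquad 2+\frac{h(h-1)}{2\Delta+\frac38}-\frac{4(2b^2+1)}{b^4}\,\frac{h(h+b^2-1)}{c-c_{21}}\,,\\
p=1:&\qquad \frac{h^2-\frac14}{2\Delta+\frac38}-\frac{4(2b^2+1)}{b^4}\,\frac{(h-\frac12)(h+b^2+\frac12)}{c-c_{21}}\,.
\end{aligned}
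\ee
The $c$-independent terms agree with \eqref{Rneck}, and the residues agree with \eqref{nu} and \eqref{fusion}.

\end{document}
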